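# Tight Efficiency Bounds for the Selfish Creation of Social Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the social network creation game of Bilò, Friedrich, Lenzner, Lowski and Melnichenko, $n$ selfish agents form links by mutual consent. The price of a link is a convex function $\sigma$ of the distance its endpoints would have without it. We determine the Price of Anarchy of this game up to absolute constant factors for every $\sigma$ and every $n\ge100$. For large $\sigma(2)$, the part not caused by bridges is smaller than the known bound, in some cases by a factor of $\sqrt n$, and it is governed by the Ruzsa–Szemerédi problem. For $1\ll\sigma(2)\ll n$ we find the best possible leading constants for the Price of Anarchy and for the diameter. Finally, we show that the Price of Stability is $1+O(1/n)$ uniformly in $\sigma$, where no constant bound was known.

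## 1 Introduction

Social networks have no central designer. Their members choose their own contacts, and a contact is easier to make when a common friend provides the introduction. Bilò, Friedrich, Lenzner, Lowski and Melnichenko [2] turned this observation into the *social network creation game (SNCG)*. In their simulations, its equilibria have small diameter, high clustering and heavy-tailed degrees.

A basic question about such a model is how much welfare is lost through selfish behavior. Let $s=\sigma(2)$ be the price of closing a triangle. The main efficiency result of [2], Theorem 3 there, bounds the Price of Anarchy (PoA) by
$$O\Big(\min\{s,n\}+\frac{\sigma(n)}{n\max\{s,n\}}\Big).$$
The second term comes from bridges and is absent for 2-edge-connected networks. For even $n$, the Price of Stability (PoS) is bounded in [2, Theorem 5] by $11/8$ and $17/12$ in two parameter ranges. Elsewhere the bound grows with $\sigma(n)$.

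**Our Contribution.** We replace these bounds by tight ones. Call a graph *locally linear* if each edge lies in exactly one triangle, and let $RS(n)$ be the maximum number of edges of such a graph on $n$ nodes. Put $t=\sigma(3)$, $\delta=\max\{1,2s-t\}$, and
$$\Phi=\begin{cases}s&\text{if }2\le s\le4n,\\[1mm] \dfrac{n^2}{s}+\sqrt n+\min\Big\{\dfrac{RS(n)}{n},\dfrac n\delta\Big\}&\text{if }s>4n.\end{cases}$$

- *The order of the PoA (Theorems 2 and 3).* For 2-edge-connected networks the PoA is $\Theta(\Phi)$. In general it is $\Theta\big(\Phi+\frac{\sigma(n)}{n(n+s)}\big)$, apart from one explicit case in which bridges cannot occur.
- *The leading constant (Theorem 4).* If $s\to\infty$ and $s=o(n)$, the PoA is at most $(1+o(1))\big(\frac s6+\frac{\sigma(n)}{2n^2}\big)$, and equilibria have diameter at most $(\frac23+o(1))s$. Both bounds are attained whenever $t\ge2s+16$. The largest diameter was known to lie between $s/4$ and $s+2$.
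- *The PoS (Theorem 5).* The PoS is $1+O(1/n)$ for all $\sigma$, and this rate is best possible.

We have $\Phi=o(n)$ whenever $s=\omega(n)$. For example, for $\sigma(x)=ax$ with $a\ge n^{3/2}$ the PoA is $\Theta(\sqrt n)$, while [2] gives $O(n)$. The lower bound $\Omega(\min\{s,n\})$ of [2, Theorem 4] is proved by a construction that needs $n=\Omega(s)$. Our results show that it does not extend beyond that range.

**Model and Notation.** Networks are connected graphs $G$ on $n$ nodes, with distance $d$ and diameter $D$. The function $\sigma$ is increasing and convex with $\sigma(0)=0$. The *type* of an edge $uv$ is $d_{G-uv}(u,v)$, or $n$ if $uv$ is a bridge. An edge of type $k$ is a *$k$-edge* and has price $\sigma(k)$. The cost of an agent $u$ is half the total price of her incident edges plus $\sum_xd(u,x)$. The social cost $cost(G)$ is the sum of the agents' costs.

A network is *(pairwise) stable* if no agent strictly lowers her cost by deleting one incident edge, and no two agents both strictly lower their costs by adding the edge between them. Deleting a bridge has infinite cost. For given $n$ and $\sigma$, let $opt$ be the minimum social cost. Then PoA and PoS are the maximum and minimum of $cost(G)/opt$ over stable networks, and $\mathrm{PoA}_2$ is the maximum over 2-edge-connected stable networks.

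For $s<2$ all three ratios equal 1 [2], so **we assume $s\ge2$ and $n\ge100$ throughout**. All implied constants are absolute, and $\sigma$ may depend on $n$.

Adding an edge never raises a price. Since $\sigma(k)/k$ is nondecreasing,
$$\sigma(k)\ge ks/2\quad\text{and}\quad\sigma(2k)\ge2\sigma(k)\qquad(k\ge2).\tag{1}$$
Adding a non-edge $uv$ lowers the distance cost of $u$ by the *gain*
$$g(u,v)=\sum_x\big(d(u,x)-d(v,x)-1\big)^+.$$
Each node contributes at most $d(u,v)-1$ to this sum.

An edge $uv$ has two *arcs*, $(u,v)$ and $(v,u)$. The *weight* $w(u,v)\ge1$ is the number of nodes whose distance from $u$ increases when $uv$ is deleted. For each $u$ we have $\sum_vw(u,v)<n$. Deleting a 2-edge $uv$ raises the distance cost of $u$ by exactly $w(u,v)$.

**Related Work.** Network creation games go back to Fabrikant et al. [7], and pairwise stability to Jackson and Wolinsky [9]. The bilateral game with uniform prices was analyzed in [4, 6], and degree-dependent prices were studied in [3]. Later variants such as [5, 8] change the agents' objective. For the SNCG itself we know of no improvement on [2].

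We reuse several ideas of [2]. Parts (a) and (b) of Proposition 1, as well as Proposition 4, adapt its arguments about expensive edges. Proposition 2 starts from its idea of shortcutting a shortest path. The spider in Theorem 3 and the use of a 4-clique in Theorem 1 also come from there.

From extremal graph theory we use that graphs without 4-cycles have $O(n^{3/2})$ edges [10]. We also use the bounds
$$n^2e^{-O(\sqrt{\log n})}\le RS(n)=o(n^2)$$
of Ruzsa and Szemerédi [12], whose lower bound rests on Behrend's construction [1]. Locally linear graphs with $\Theta(n^{3/2})$ edges and no 4-cycle are due to Lazebnik and Verstraëte [11]. Lemma 2 is a variant with prescribed degrees, in the style of the Sidon set constructions in [11, 13].

## 2 Properties of Equilibrium Networks

In this section $G$ is a stable network. We first show that expensive edges are few and far apart.

**Proposition 1.**

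(a) *If the first and last edges of a simple path of length $\ell\ge2$ have types $k$ and $k'$, then $\min\{k,k'\}<2\ell$.*

(b) *The edges of price at least $2s$ form a matching.*

(c) *For $K\ge4$, at most $8n/K$ edges have type at least $K$. In particular there are $O(1)$ bridges. If $n\ge2D+4$, there is at most one bridge.*

(d) *There are $O(n^{3/2})$ edges of type at least 3.*

*Proof.* (a) Suppose $k,k'\ge2\ell$. Then the ends of the path are not adjacent. Joining them costs each of them at most $\sigma(\ell)/2$. By (1), it lowers the prices of the first and last edges from at least $2\sigma(\ell)$ to at most $\sigma(\ell)$. Both distance costs strictly decrease, which contradicts stability.

(b) The same argument applies with $\ell=2$.

(c) For $K<8$ use (b). Let $8\le K\le n$. By (a), any two such edges are at distance more than $K/2-2\ge K/4$. Choose one endpoint of each edge. The balls of radius $\lfloor K/8\rfloor$ around these endpoints are disjoint, and each has at least $K/8$ nodes. For the last claim, two bridges are the end edges of a simple path of length at most $D+2$, so (a) gives $n<2D+4$.

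(d) Suppose four such edges form a cycle. Its diagonals are non-edges. Adding one costs each endpoint $s/2$, saves her $t-s\ge s/2$ on two cycle edges, and shortens a distance. So these edges contain no 4-cycle. ∎

Next we bound the distances. Lemma 4 will show that both leading constants are optimal.

**Proposition 2.** *We have $D\le\frac23s+O(s^{2/3})$ and $\sum_{u,v}d(u,v)\le\big(\frac13s+O(s^{2/3})\big)n^2$.*

*Proof.* Put $K=\lceil s^{1/3}\rceil+3$, $M=8K(K+1)$ and $T=(1+1/K)s/2$. For a node $r$ let
$$\Delta_r(v,x)=d(r,v)+d(v,x)-d(r,x).$$
This function satisfies the triangle inequality and $0\le\Delta_r(v,x)\le2d(v,x)$. It vanishes if $v$ is on a shortest $r$–$x$ path. The *shadow* of $v$ is $S_r(v)=\{x:\Delta_r(v,x)\le4K\}$. Call $v$ *$r$-small* if $|S_r(v)|\le T$.

Fix one shortest path for each unordered pair $\{r,x\}$. Walking along it from $r$, let $Q_r(x)$ be the part from the first $r$-small node to $x$, and let $h_r(x)$ be its length. If there is no such node, then $Q_r(x)$ is empty and $h_r(x)=0$. Let $Y_r(x)$ be the set of nodes $y$ with $d(r,y)<d(r,x)$ that are within distance $K$ of $Q_r(x)$.

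*Step 1: $d(r,r')\le h_r(r')+h_{r'}(r)+2M+1$.*

Let $v_0=r,\dots,v_\ell=r'$ be the fixed path. If the inequality fails, then for $i=h_{r'}(r)+1$ the node $v_i$ is not $r'$-small and $v_{i+2M}$ is not $r$-small.

For each of the $M$ indices $j=i,i+2,\dots,i+2M-2$, stability gives $g(v_j,v_{j+2})\le s/2$ or $g(v_{j+2},v_j)\le s/2$. By symmetry, assume that the first alternative holds on a set $J$ of $M/2$ indices.

Let $x\in S_r(v_{i+2M})$. The integers $\Delta_r(v_j,x)$ are nondecreasing in $j$, and lie in $[0,4K]$ for $j\le i+2M$. So $\Delta_r(v_j,x)=\Delta_r(v_{j+2},x)$ for all but at most $4K$ indices $j\in J$. Whenever equality holds, $x$ contributes 1 to $g(v_j,v_{j+2})$. Therefore
$$|S_r(v_{i+2M})|\cdot(M/2-4K)\le(M/2)(s/2).$$
This says that $v_{i+2M}$ is $r$-small, a contradiction.

*Step 2: $|Y_r(x)|\le T$ for all $x$, and $\sum_x|Y_r(x)|\le nT/2$.*

Draw an arrow $y\to x$ whenever $y\in Y_r(x)$. Arrows increase the distance from $r$, so no pair is joined twice. It suffices to show that all nodes joined to a given node $y$ lie in the shadow of one $r$-small node.

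If $y\to x$, then $y$ is within distance $K$ of some $z\in Q_r(x)$. The triangle inequality through $z$ gives
$$\Delta_r(y,x)\le2K\quad\text{and}\quad\Delta_r(v,y)\le2K,\quad\text{where $v$ is the first node of }Q_r(x).\tag{2}$$

Suppose $Q_r(y)$ is nonempty, with first node $v'$. Then $\Delta_r(v',y)=0$, and by (2) all in-neighbors and out-neighbors of $y$ lie in $S_r(v')$.

Suppose $Q_r(y)$ is empty. Then $y$ has no in-neighbors. If it has an out-neighbor $x_0$, let $v$ be the first node of $Q_r(x_0)$. By (2), every out-neighbor $x$ satisfies $\Delta_r(v,x)\le\Delta_r(v,y)+\Delta_r(y,x)\le4K$.

*Step 3: $h_r(x)\le\frac23|Y_r(x)|+O(s^{2/3})$.*

Write $h=h_r(x)$ and call $d(r,y)$ the *level* of $y$. The $h$ nodes of $Q_r(x)$ other than $x$ lie in $Y_r(x)$, so $h\le T$. By Proposition 1(a) and (c), all but $O(h/K+1)$ edges of $Q_r(x)$ lie on a cycle of length at most $K$.

Take such an edge, other than the last one, between levels $j$ and $j+1$. Its cycle has a second edge between these levels. That edge has an endpoint outside $Q_r(x)$, and this endpoint lies in $Y_r(x)$. Each node arises in this way for at most two values of $j$. Hence $|Y_r(x)|\ge\frac32h-O(h/K+1)$, and $h/K=O(s^{2/3})$.

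The three steps give $D\le\frac43T+O(s^{2/3})$ and $\sum_{u,v}d(u,v)\le\big(\frac23T+O(s^{2/3})\big)n^2$. As $T=s/2+O(s^{2/3})$, the claim follows. ∎

We now count edges. An agent keeps an edge of small weight only if it holds down the price of another of her edges. This forces most of the network to be locally linear.

**Proposition 3.** *The number of edges of $G$ is at most*
$$\min\{RS(n),\,2n^2/\delta\}+O(n^{3/2}+n^2/s).$$

*Proof.* An arc $(u,v)$ *supports* another edge $uz$ if deleting $uv$ raises the price of $uz$. A fixed shortest cycle through $uz$ has only one other edge at $u$. So at most one arc leaving $u$ supports $uz$.

Call an arc of a 2-edge *exceptional* if it has weight at least $s/2$ or supports an edge of type at least 3. By Proposition 1(d), the number of exceptional arcs is $X=O(n^2/s+n^{3/2})$. By stability, every other arc of a 2-edge supports a 2-edge. This gives:

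(∗) If $(u,v)$ is a non-exceptional arc of a 2-edge, then it supports an edge $uz$ whose only triangle is $uvz$.

Call a triangle *clean* if none of its edges lies in a second triangle. Let $uv$ be a 2-edge in no clean triangle.

- Suppose $uv$ lies in just one triangle $uvz$. Without loss of generality $uz$ lies in a second triangle, so $(u,v)$ is exceptional by (∗).
- Suppose $uv$ lies in several triangles and $(u,v)$ is not exceptional. Take $z$ from (∗). Then $(u,z)$ is exceptional, since otherwise (∗) would say that $uv$ lies in only one triangle. Moreover, $(u,z)$ determines $v$.

So there are at most $2X$ such edges. The edges of clean triangles form a locally linear graph, so there are at most $RS(n)$ of them.

It remains to bound these edges in terms of $\delta$. Only $O(n^{3/2})$ of them lie on no 4-cycle. Let $uvz$ be a clean triangle such that $uz$ lies on a 4-cycle and $(u,v)$ is not exceptional. The 4-cycle avoids $uv$, since otherwise $vz$ would lie in a second triangle. Deleting $uv$ therefore raises the price of $uz$ to exactly $t$, and it raises no other price at $u$. Stability gives
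$$w(u,v)\ge s/2-(t-s)/2.$$
Together with $w(u,v)\ge1$, this yields $w(u,v)\ge\delta/2$. At most $2n^2/\delta$ arcs have such a weight, and $(u,v)$ determines $uz$. Hence clean triangles have at most $2n^2/\delta+X+O(n^{3/2})$ edges. ∎

Finally, expensive edges other than bridges contribute little to the social cost.

**Proposition 4.** *Every non-bridge $k$-edge of price at least $2s$ satisfies $\sigma(k)\le2(k-1)n$. The total price of these edges is $O(n^2\log(2D))$.*

*Proof.* Let $uv$ be such an edge. By Proposition 1(b), the other edges at $u$ have smaller type, so their shortest cycles avoid $uv$. Deleting $uv$ thus changes no other price at $u$, and it raises each distance by at most $k-1$. Hence $\sigma(k)/2\le(k-1)n$.

In a breadth-first tree rooted at $u$, the subtree of $v$ is joined to the remaining nodes by an edge of $G$ other than $uv$. Hence $k\le2D$. By Proposition 1(b) and (c), the types of all edges in question sum to $\sum_{K=1}^{2D}O(n/K)=O(n\log(2D))$. ∎

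## 3 Equilibrium Existence and Social Optima

By [2, Theorem 1],
$$opt=2n(n-1)+(s-2)\lceil3(n-1)/2\rceil=\Theta\big(n(n+s)\big).\tag{3}$$
For odd $n$ this is attained by the *friendship graph*, which consists of triangles sharing one center. For comparison, a network whose $m$ edges are all 2-edges has
$$cost(G)=2n(n-1)+(s-2)m+\sum_{u,v}\big(d(u,v)-2\big)^+.\tag{4}$$

In every network constructed below, all edges are 2-edges, except possibly one edge to a leaf. If $u$ is not the leaf, then adding $uv$ changes no other price at $u$. So $u$ *refuses* the edge if $g(u,v)\le\sigma(d(u,v))/2$.

Given a node $c$, called the *hub*, the *depth* of a node is its distance from $c$, and the *branches* are the components of $G-c$. A locally linear graph is *rigid* if for every triangle, and every labeling $u,v,z$ of its nodes, either $uz$ lies on no 4-cycle or $w(u,v)\ge\delta/2$.

**Lemma 1.**

(a) *Let $uvz$ be the only triangle on $uz$. If $uz$ lies on no 4-cycle, or if $w(u,v)\ge\delta/2$, then $u$ does not profit from deleting $uv$.*

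(b) *If $d(u,v)=2$ and the neighbors of $v$ form a clique, then $g(u,v)=1$.*

(c) *If $u$ is not deeper than $v$, then only the branch of $v$ contributes to $g(u,v)$.*

(d) *Let $G$ be a connected rigid graph, possibly with a leaf attached to a deepest node. If each branch has at most $s/4$ nodes, then $G$ is stable.*

*Proof.* (a) Agent $u$ saves $s/2$. In the first case she pays at least $(\sigma(4)-s)/2\ge s/2$ more for $uz$. In the second case she loses at least $(t-s)/2+\delta/2\ge s/2$.

(b) All neighbors of $v$ are already within distance 2 of $u$.

(c) If $x$ is outside the branch of $v$, then $d(v,x)=d(v,c)+d(c,x)\ge d(u,x)$.

(d) Deletions are covered by (a). In a non-adjacent pair at distance $k$, let $u$ be not deeper than $v$. Then $u$ is not the leaf, and $g(u,v)\le(k-1)s/4\le\sigma(k)/2$ by (c) and (1). ∎

The *pentagon* is a 5-cycle together with a new common neighbor for the ends of each cycle edge. It is locally linear, has 10 nodes, and has no 4-cycle. To *attach* a triangle or a pentagon to a node means to identify one of its nodes with that node.

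We can now construct almost optimal equilibria and decide when bridges occur.

**Theorem 1.**

(a) *There is a 2-edge-connected stable network of social cost $opt+O(n+s)$.*

(b) *If $n$ is odd, $s>2$ and $t<4$, then no stable network has a bridge. In all other cases some stable network has a bridge.*

*Proof.* (a) For odd $n$, the friendship graph is stable by Lemma 1(a) and (b). Let $n$ be even.

*Case 1: $s\le4$.* We use the affine plane $\mathbb F_3^2$. Choose point sets $X_1,X_2,\dots$ of total size $(n-12)/2$. Each is the whole plane, the plane minus a point, or the plane minus a line, and $X_1$ is the whole plane. This is possible because every integer that is at least 20 is a sum of terms 6, 8 and 9. Every line meets every $X_i$ in 0, 2 or 3 points.

The nodes are the 12 lines and the *point nodes* $(P,i,e)$ with $P\in X_i$ and $e\in\{0,1\}$. The edges are as follows.

- Distinct parallel lines are adjacent.
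- The node $(P,i,e)$ is adjacent to the four lines through $P$.
- For each $i$ and each line $\ell$ meeting $X_i$, fix a cyclic permutation $\pi$ of $\ell\cap X_i$. Join $(P,i,0)$ to $(\pi(P),i,1)$ for all $P\in\ell\cap X_i$.

This graph is locally linear. The only common neighbor of two parallel lines is the third parallel line. A point node has exactly one neighboring point node on each of its lines. Two adjacent point nodes share exactly one line, and the point nodes induce a bipartite graph.

The diameter is 2. Indeed, any two points share a line, non-parallel lines meet in $X_1$, and a point outside a line lies on a parallel line. So all gains equal 1. Since $\delta\le2$ by (1), the graph is rigid, and hence stable. It has fewer than $6n$ edges, so (3) and (4) give cost $opt+O(n)$.

*Case 2: $4<s\le40$.* Take a 4-clique. Attach 10 triangles to each of three of its nodes, and $(n-64)/2$ triangles to the fourth. Arcs of the clique have weight at least $21>s/2$. The other deletions are covered by Lemma 1(a).

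In a non-adjacent pair, let $v$ be outside the clique. If $d(u,v)=2$, then $g(u,v)=1$. Otherwise $d(u,v)=3$ and $g(u,v)\le3\le t/2$. So the network is stable.

*Case 3: $s>40$.* Attach one pentagon and $(n-10)/2$ triangles to a hub. This network is stable by Lemma 1(d).

In Cases 2 and 3 there are $3n/2$ edges, the diameter is bounded, and only $O(n)$ pairs are at distance more than 2. So the cost is $opt+O(n+s)$.

(b) For even $n$, add a leaf at the center of a friendship graph, as in [2]. This is stable by Lemma 1(a) and (b). For $s=2$, a clique with one leaf is stable, since all gains are 1 and all weights are at least 1.

For odd $n$ and $t\ge4$, add a leaf to the network from (a) on $n-1$ nodes. Deletions remain unprofitable. For additions we argue as follows.

- In Case 1, add the leaf at any node $z$. In a non-adjacent pair, let $v$ be the leaf if possible, and otherwise let $v\ne z$. Only $v$ contributes to $g(u,v)$. So the gain is 1 at distance 2, and $2\le t/2$ at distance 3.
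- In Case 2, add the leaf at a clique node. The same argument as before applies, with the leaf as $v$ whenever possible.
- In Case 3, add the leaf at a deepest node and use Lemma 1(d).

Finally, let $s>2$ and $t<4$, and let $G$ be stable with a bridge. Two nodes at distance 3 would each gain at least $2>t/2$ from an edge, so $D\le2$. Hence the bridge joins a leaf to a node $c$ adjacent to all other nodes. There is no second leaf, by Proposition 1(b).

If a node had two neighbors in $G-c$, she could delete the edge to one of them. All her remaining edges would stay in triangles, so she would save $s/2>1$ and lose 1. Thus $G-c$ is a matching plus one isolated node, and $n$ is even. ∎

## 4 PoA and PoS

We start with the upper bounds.

**Theorem 2.** *We have $\mathrm{PoA}_2=O(\Phi)$ and $\mathrm{PoA}=O\big(\Phi+\frac{\sigma(n)}{n(n+s)}\big)$.*

*Proof.* Let $G$ be stable with $m$ edges and $b$ bridges. By Proposition 4,
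$$cost(G)\le\sum_{u,v}d(u,v)+2sm+O(n^2\log(2D))+b\,\sigma(n).\tag{5}$$
By Proposition 1(c), $b=O(1)$. By Proposition 2 and $D<n$, the first and third terms are $O(n^2\min\{s,n\})$. Now divide by (3). For $s\le4n$ use $m\le n^2$, and for $s>4n$ use Proposition 3. ∎

For matching lower bounds we need rigid graphs with many edges. We first construct graphs that are rigid for every $\sigma$.

**Lemma 2.** *Let $p$ be a prime and $r$ an integer with $1\le r\le p/6$. There is a locally linear graph $L(p,r)$ without 4-cycles that consists of three independent sets $V_1,V_2,V_3$ of size $p^2$. Each node has exactly $r$ neighbors in each of the other two sets.*

*Proof.* Let each $V_i$ be a copy of $\mathbb F_p^2$. For $z\in\mathbb F_p^2$ and $a\in\{1,\dots,r\}$, put a triangle on the three nodes $z+(ia,\,ia^2+2ri^2a)\in V_i$, $i=1,2,3$. Then $x\in V_i$ and $y\in V_j$ are adjacent exactly if, for some $a$,
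$$y-x=(j-i)\big(a,\ a^2+2r(i+j)a\big).$$

Let $x\ne x'$ in $V_i$ have a common neighbor $y\in V_j$, with parameters $a\ne a'$. Then
$$x'-x=(j-i)(a-a')\big(1,\ a+a'+2r(i+j)\big).$$
The integer $a+a'+2r(i+j)$ lies in $(6r,12r]$, so $x'-x$ determines it. Since $0<a+a'\le2r$, this determines $j$ and $a+a'$. The first coordinate then determines $a-a'$, and hence $y$.

Every 4-cycle would have two opposite nodes in the same set, so there is none. In particular, no edge lies in two triangles. ∎

Denser locally linear graphs contain many 4-cycles, so their arcs need large weights. We create these weights by placing such a graph at random on top of $L(p,r)$.

**Lemma 3.** *For all sufficiently large $n$ and all $\sigma$, there is a rigid graph with at most $n-9$ nodes and $\Omega\big(n^{3/2}+\min\{RS(n),n^2/\delta\}\big)$ edges.*

*Proof.* Choose a prime $p$ with $\sqrt n/5\le p\le\sqrt n/2$. Put $N=p^2$, $j=\lceil\delta/2\rceil$ and $r=2j$. The graph $L(p,\lfloor p/6\rfloor)$ is rigid and has $\Omega(n^{3/2})$ edges. If $r>p/100$, then $n^2/\delta=O(n^{3/2})$ and we are done. Otherwise it suffices to find a second rigid graph with $\Omega(\min\{RS(n),n^2/\delta\})$ edges.

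Let $\beta$ be the largest even integer not exceeding $N/(1000r)$. Then $\beta\ge r$, $\beta=\Theta(n/\delta)$, and $\varepsilon:=r\beta/(N-1)\le1/500$.

*A graph of bounded degree.* Let $N'=\lfloor N/2\rfloor$. Keeping only the triangles inside a random set of $N'$ nodes shows that $RS(N')=\Omega(RS(n))$. Take an extremal graph on $N'$ nodes, and delete triangles until at most $N'\beta/2$ edges remain.

Split each node of degree $f$ into $\lceil f/\beta\rceil$ nodes, giving each of them at most $\beta/2$ of its triangles. This preserves local linearity and leaves at most $2N'$ nodes. After adding isolated nodes we have a locally linear graph $H$ on $N$ nodes. It has maximum degree at most $\beta$ and $\Omega(\min\{RS(n),n^2/\delta\})$ edges.

Place $H$ on the set $V_1$ of $L=L(p,r)$ by a uniformly random bijection, and consider $L\cup H$. A *witness* for an arc $(u,v)$ is a node at distance 2 from $u$ whose only common neighbor with $u$ is $v$. Every witness counts towards $w(u,v)$.

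*Arcs of $L$.* For such an arc $(u,v)$, choose a set among $V_2,V_3$ that does not contain $v$. The *candidates* are the $r-1$ neighbors of $v$ in this set that are outside the triangle of $L$ on $uv$. They are witnesses in $L$. In $L\cup H$, a candidate $x$ fails to be a witness only if $u\in V_1$ and an $H$-neighbor of $u$ is adjacent to $x$.

If $u\in V_1$, then $v\notin V_1$. As $L$ has no 4-cycle, the candidates then have disjoint neighborhoods in $V_1$, each of size $r$.

Call a node $u$ of $H$ *bad* if at least $j$ candidates fail for some arc of $L$ leaving $u$. Condition on the position of $u$. Any $j$ given nodes of $V_1$ are all $H$-neighbors of $u$ with probability at most $(\beta/(N-1))^j$. So $u$ is bad with probability at most
$$2r\binom rj\varepsilon^j\le4j(4\varepsilon)^j\le\frac4{125}.$$

*Arcs of $H$.* For such an arc $(u,v)$, condition on the position of $v$. The candidates are the $r$ neighbors of $v$ in $V_2$. A candidate $x$ fails only if $d_L(u,x)\le2$, or if an $H$-neighbor of $u$ other than $v$ is adjacent to $x$. This has probability at most $(r+r^2+r\beta)/(N-1)\le3\varepsilon$.

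Call the arc *bad* if at least $j$ candidates fail, or if $u$ and $v$ have a common neighbor in $L$. By Markov's inequality this has probability at most $6\varepsilon+2r^2/(N-1)\le8\varepsilon$.

*Deleting bad triangles.* A triangle of $H$ has a bad node or a bad arc with probability at most $12/125+48\varepsilon<1/2$. Fix a placement in which at most half of the triangles are affected, and delete their edges.

The ends of a remaining edge of $H$ have no common neighbor in $L$, so the resulting graph is locally linear. Candidates that were witnesses for a remaining arc are still witnesses. Bad nodes have lost all their edges of $H$, so all their candidates are now witnesses. Every arc thus has weight at least $j\ge\delta/2$, and the graph is rigid. ∎

This lets us match Theorem 2 for all parameters.

**Theorem 3.** *We have $\mathrm{PoA}_2=\Theta(\Phi)$. If $n$ is odd, $s>2$ and $t<4$, then $\mathrm{PoA}=\mathrm{PoA}_2$. In all other cases*
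$$\mathrm{PoA}=\Theta\Big(\Phi+\frac{\sigma(n)}{n(n+s)}\Big).$$

*Proof.* By Theorem 1(b), Theorem 2 and (3), it suffices to show $\mathrm{PoA}_2=\Omega(\Phi)$. If $s\le40$ or $n$ is bounded, then $\Phi=O(1)$ and Theorem 1(a) suffices. So let $s>40$ and let $n$ be large.

A rigid graph with at most $n-9$ nodes can be *padded* to a connected rigid graph on exactly $n$ nodes. To do so, choose one node in each component and merge these nodes into a hub. Then attach triangles and at most one pentagon to the hub. No old edge lies on a new cycle, and no weight decreases.

Let $\ell=\lfloor\min\{s,n\}/8\rfloor$. Following [2], form a spider whose legs are paths of length $\ell$ from the hub, with each edge completed to a triangle by a new node. Use as many legs as fit into $n-9$ nodes, and pad at the same hub. The result is stable by Lemma 1(d). It has at least three legs, which together contain $\Omega(n)$ nodes. So its distance cost is $\Omega(n^2\min\{s,n\})$. This gives the ratio $\Omega(s)$ for $s\le4n$, and $\Omega(n^2/s)$ for $s>4n$.

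For $s>4n$, also pad the graph of Lemma 3. The result is stable by Lemma 1(d). If it has $m$ edges, its cost is at least $sm$, and so its ratio is $\Omega(m/n)$. This gives the remaining terms of $\Phi$. ∎

As an illustration, let $\sigma(x)=ax^\alpha$ with $\alpha\ge1$ fixed and $a\ge n^{3/2}$. Then $\mathrm{PoA}_2=\Theta(\sqrt n)$ for $\alpha<\log_{3/2}2\approx1.71$. From this threshold on, $\mathrm{PoA}_2=\Theta(RS(n)/n)$.

We turn to the leading constant. The extremal networks consist of long rings through a hub, with $3/2$ nodes per unit of length.

**Lemma 4.** *Let $s\ge100$, $t\ge2s+16$ and $n\ge10s$. There is a stable network without a bridge, and also one with a bridge, such that*
$$D\ge\tfrac23s-O(1)\qquad\text{and}\qquad\sum_{u,v}d(u,v)\ge\big(1-O(\tfrac1s+\tfrac sn)\big)\frac{sn^2}3.$$

*Proof.* Let $q=\lfloor s/2\rfloor$. For integers $p$ and $6\le\mu\le13$ with $3p+\mu=q+2$, we define a *ring* $R(p,\mu)$.

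Put $h=2p$ and arrange positions $0,\dots,2h$ in a cycle. Position $i$ has depth $\min\{i,2h+1-i\}$. A position of even depth holds a *single* node, and a position of odd depth holds two adjacent *twins*. Nodes in consecutive positions are adjacent. The node in position 0 is the hub $c$.

Let $x_+$ and $x_-$ be the single nodes in positions $h$ and $h+1$. Add $\mu$ *extra* nodes as follows. One is a common neighbor of $x_+$ and $x_-$. If $\mu$ is even, one is a leaf at $x_+$. The rest form triangles attached to $x_+$ or $x_-$, at least one at each. Note that any $j$ consecutive positions hold at most $\lceil3j/2\rceil$ nodes.

Choose $\mu\in\{9,11,13\}$ with $\mu\equiv q+2\pmod3$. If a bridge is wanted, start with one copy of $R(p+1,\mu-3)$. Add as many copies of $R(p,\mu)$ as fit, all sharing the hub. Each copy adds the odd number $6p+\mu\le s$ of nodes. After dropping one copy if necessary, we reach exactly $n$ nodes by attaching triangles to the hub. The leaf, if present, has maximum depth.

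All but $O(s)$ nodes lie in rings, and the average depth in a ring is $s/6-O(1)$. The distance between nodes in different branches is the sum of their depths. This gives both estimates. It remains to prove stability. Below, $p$, $h$ and $\mu$ refer to the ring under consideration.

*Deletions.* Lemma 1(a) covers all attached triangles and the triangle on $x_+x_-$. If a single node deletes her edge to a twin, her edge to the other twin gets type $2h\ge4$. If a twin deletes the edge to the other twin, both her remaining edges get type 3. In each case her other payments rise by at least $s/2$.

It remains to consider a twin who deletes an edge to a single node. By symmetry she is in position $i<h$.

- Deleting the edge to position $i-1$ increases her distance to every node of the other rings. There are more than $q$ such nodes.
- Deleting the edge to position $i+1$ increases her distance to all extra nodes of her ring and to all nodes in positions $i+1,\dots,i+h$. The runs $i+1,\dots,h$ and $h+1,\dots,h+i$ both begin and end with single nodes, so together they hold $3p-1$ nodes.

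In both cases the weight is at least $3p-1+\mu=q+1>s/2$.

*Additions.* Let $d(u,v)=k\ge2$, where $u$ is not deeper than $v$ and is not the leaf. We show that $u$ refuses. By Lemma 1(c), only the branch of $v$ contributes to the gain.

If this branch comes from a triangle at the hub, at most two nodes contribute. If $u$ and $v$ are extra nodes of the same ring, only extra nodes contribute. In both cases $g(u,v)\le13(k-1)\le\sigma(k)/2$. Otherwise $v$ lies in a ring $R$, and one of the following holds:

1. $u$ is a non-extra node of $R$, possibly the hub;
2. $u$ lies in another branch.

First let $k=2$. If $v$ is extra, Lemma 1(b) applies, so assume it is not. In case 1, orient the ring so that $u$ and $v$ are in positions $i$ and $i+2$. Only $v$, the extra nodes and positions $i+3,\dots,i+h$ can contribute. Hence
$$g(u,v)\le1+\mu+(3p-3)=q.$$
In case 2 we may assume that $v$ is in position 1. Only $v$, positions $2,\dots,h$ and extra nodes can contribute, and the triangles attached to $x_-$ do not. Hence $g(u,v)\le1+(3p-2)+(\mu-2)<q$.

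Now let $k\ge3$. A *step* is an arc $(y,z)$ of $R$ such that $y$ is not extra and $z$ is not the twin of $y$. We claim that for every step,
$$|\{x\in R:d(z,x)\le d(y,x)\}|\le q+4.\tag{6}$$
Suppose $y$ and $z$ are in positions $i$ and $i+1$, for a suitable orientation. Then each such $x$ is extra, or it differs from $y$ and lies in positions $i,\dots,i+h+1$. There are at most $\mu+3p+2=q+4$ such nodes. Suppose instead that $z$ is extra and, say, $y=x_+$. Then each non-extra $x$ in (6) is closer to $x_-$ than to $x_+$, so the count for the step $(x_+,x_-)$ applies. This proves (6).

Let $u'=u$ in case 1 and $u'=c$ in case 2. Put $i=d(u,u')$ and $j=d(u',v)$, so that $i\le j$ and $i+j=k$. A shortest $u'$–$v$ path consists of $j$ steps. For $x\in R$, let $a_x$ be the number of these steps that do not increase the distance to $x$. Then $x$ contributes at most
$$(i+2a_x-j-1)^+\le(k-1)\,a_x/j.$$
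This inequality holds at $a_x=0$ and at $a_x=j$, and hence in between by convexity. Summing over $x$ and using (6) gives $g(u,v)\le(k-1)(q+4)$. On the other hand, convexity of $\sigma$ gives
$$\sigma(k)\ge s+(k-2)(t-s)\ge(k-1)s+16(k-2)\ge(k-1)(s+8).$$
So $u$ refuses. ∎

Together with Proposition 2, this determines the leading constants.

**Theorem 4.** *Let $s\to\infty$ with $s=o(n)$. Then the largest diameter of a stable network is at most $(\frac23+o(1))s$, and*
$$\mathrm{PoA}_2\le(1+o(1))\frac s6,\qquad\mathrm{PoA}\le(1+o(1))\Big(\frac s6+\frac{\sigma(n)}{2n^2}\Big).$$
*If $t\ge2s+16$, all three bounds hold with equality.*

*Proof.* Here $opt=(2+o(1))n^2$. Proposition 2 bounds the diameter, and it bounds the first term of (5) by $(\frac13+o(1))sn^2$. Proposition 3 and $RS(n)=o(n^2)$ give $m=o(n^2)$. So the second and third terms of (5) are $o(sn^2)$. Since $D=o(n)$, Proposition 1(c) gives $b\le1$. This proves the upper bounds, and Lemma 4 gives the lower bounds. ∎

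The equality case includes the functions $\sigma(x)=2\log_2(n)\,x^\alpha$ proposed for the experiments in [2], for every fixed $\alpha>\log_{3/2}2$. We close with the Price of Stability.

**Theorem 5.** *For every $\sigma$ we have $\mathrm{PoS}=1+O(1/n)$. If $n$ is even, $s>4n$ and $t\ge2s$, then $\mathrm{PoS}=1+\Theta(1/n)$.*

*Proof.* The upper bound follows from Theorem 1(a) and (3). For the lower bound, let $G$ be stable. By (3), it suffices to show that
$$cost(G)\ge2n(n-1)+(s-2)\cdot\tfrac32n=opt+s-2.$$

Suppose $G$ has a bridge. Convexity gives $\sigma(n)\ge(n-1)s$. As $G$ has at least $n-1$ edges,
$$cost(G)\ge2n(n-1)+(s-2)(n-1)+(n-2)s,$$
which is enough.

Suppose $G$ has no bridge. An edge of type $k\ge3$ would have price at least $2s$ and satisfy $\sigma(k)\ge ks/2>2kn$, contrary to Proposition 4. So all edges are 2-edges. All weights are below $n<s/2$, so no arc is exceptional. The proof of Proposition 3 then shows that $G$ is locally linear.

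A connected union of $\tau$ triangles has at most $2\tau+1$ nodes. Since $n$ is even, $G$ has at least $n/2$ triangles, and hence at least $3n/2$ edges. Now apply (4). ∎

## 5 Conclusion

We determined the order of the Price of Anarchy of the SNCG for all convex price functions. Apart from bridges, the loss comes from long distances when triangles are cheap, and from many edges that hold down each other's prices when triangles are expensive. In the latter regime, finding the explicit growth rate is equivalent to the Ruzsa–Szemerédi problem if $\sigma(3)\ge2\sigma(2)$. The best equilibria, in contrast, are asymptotically optimal for every price function.

Two questions remain open. We do not know the leading constant of the PoA for slowly growing prices, such as linear ones. It would also be interesting to know whether improving move dynamics started from sparse networks end closer to the best equilibria or to the worst.
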